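\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\DR}{\mathsf{DR}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}

\begin{document}

\title[Randomness and Bayesian consistency]{Schnorr, Martin-L\"of and Demuth randomness and Bayesian consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how random a parameter must be for Doob's Consistency Theorem to hold at it, for every computable prior on a computable Polish space. Huttegger, Walsh and Zaffora Blando proved consistency at the Schnorr randoms for discrete observations, given suitable computable estimators. We show that classical identifiability is enough, and that at any other parameter some computable identifiable i.i.d.\ model with positive likelihoods is inconsistent. For real observations, which they left open, the exact condition is Demuth randomness. For i.i.d.\ real observations it is Martin-L\"of randomness if the prior has compact support, and Demuth randomness otherwise. We also construct a single i.i.d.\ model whose consistent parameters are exactly the Martin-L\"of randoms.
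\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A statistical model assigns to each parameter a law for an infinite sequence of observations. Given a prior on the parameters, one hopes that the posterior will concentrate near the parameter which generates the data. Doob \cite{Doob} proved that in an identifiable model this happens outside a set of prior probability zero. Freedman \cite{Freedman} showed that the exceptional set can be topologically large, and Diaconis and Freedman \cite{DF} stressed the problem of saying which parameters belong to it.

Huttegger, Walsh and Zaffora Blando gave an answer in terms of algorithmic randomness. Their main theorem \cite[Theorem 1.9]{HWZ} says that the posterior is consistent at each Schnorr random parameter, provided that the observations are natural numbers and that there are computable consistent estimators with effectively clopen preimages of basic sets. They leave open whether this extends to real observations. They also prove a converse \cite[Theorem 1.13]{HWZ}, in which the likelihood at the non-random parameter is made the zero measure, and they ask whether inconsistency can be produced in another way. We remove the hypothesis on estimators and answer both questions. We first fix the setting, keeping close to their notation.

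\emph{Prior and likelihood}. The prior $p$ is a probability measure on a Polish space $\Omega$. Observations lie in a Polish space $Y$, and the sample space $\X$ is $Y^{\N}$ or a closed subset of it. We write $x_n$ for the first $n$ entries of a sample $x$. The likelihood is a Borel map $\theta\mapsto P_\theta$ into the space $\mathcal{P}(\X)$ of probability measures on $\X$, with its weak topology. The model is \emph{i.i.d.}\ if $P_\theta=Q_\theta^{\N}$ with $Q_\theta$ in $\mathcal{P}(Y)$.

\emph{Joint distribution and identifiability}. The joint distribution $\mu$ on $\Omega\times\X$ is given by $\mu(A\times B)=\int_A P_\theta(B)\,dp(\theta)$, and $\mu_X$ is its marginal on $\X$. The model is \emph{identifiable} if some Borel $f:\X\to\Omega$ satisfies $f(x)=\theta$ for $\mu$-almost all $(\theta,x)$. This is the hypothesis of Doob's theorem, and it makes no reference to computability.

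\emph{Posterior}. Fix sets $G_0,G_1,\ldots$ which generate the Borel $\sigma$-algebra of $Y$. Let $\F_{n,m}$ be the finite algebra generated by the events $x(i)\in G_j$ for $i<n$ and $j<m$. It records $n$ observations to precision $m$. If $C$ is the atom of $\F_{n,m}$ containing $x$, put
\begin{equation}\label{eq:post}
p_m(A\mid x_n)=\frac{\mu(A\times C)}{\mu_X(C)},\qquad p(A\mid x_n)=\liminf_m p_m(A\mid x_n),
\end{equation}
with $0/0=0$. Then $p(A\mid x_n)$ is monotone in $A$, and by L\'evy's Upward Theorem it is a version of the conditional probability of $A$ given $x_n$. For $Y=\N$ and $G_j=\{j\}$ it is the usual posterior. If the law of $x_n$ under $P_\theta$ is absolutely continuous with respect to its law under $\mu_X$, then all versions agree $P_\theta$-a.s. This will be so at every parameter in all our counterexamples.

For computable Polish spaces, c.e.\ open sets and lower semi-computable (lsc) functions, see \cite{HR}. Throughout, $\Omega$ is a computable Polish space and $p$ is computable. A function $u:\N\to\N$ is \emph{$\omega$-c.e.}\ if it has a computable approximation in which the number of changes at $k$ is bounded by a computable function of $k$.

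\begin{defn}[Randomness notions]\label{defn:random}
Let $V_0,V_1,\ldots$ be c.e.\ opens with $p(V_k)\leq 2^{-k}$. They form a \emph{Demuth test} if their indices are given by an $\omega$-c.e.\ function, a \emph{Martin-L\"of test} if this function is computable, and a \emph{Schnorr test} if in addition $p(V_k)$ is uniformly computable. A test \emph{captures} the points which lie in infinitely many $V_k$. The sets of points captured by no test of the respective kind are $\DR^p\subseteq\MLR^p\subseteq\SR^p$.
\end{defn}

For Lebesgue measure both inclusions are strict (see \cite[Chapter 3]{Nies}). As in \cite{HWZ}, an \emph{$L_1(p)$ Schnorr test} is an lsc function $\Omega\to[0,\infty]$ with finite computable integral.

\begin{defn}[Effective assumptions]\label{defn:assum}
\text{}
\begin{enumerate}
\item A model is \emph{effectively discrete} if $\X$ is the set of paths through a computable tree $T\subseteq\N^{<\N}$ without dead ends, and $\theta\mapsto P_\theta([\sigma])$ agrees on $\SR^p$ with a difference of two $L_1(p)$ Schnorr tests, uniformly in $\sigma\in T$. Here $G_j=\{j\}$.
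\item A model is \emph{computable} if $Y$ is a computable Polish space, $\X=Y^\N$, and $\theta\mapsto P_\theta$ is computable continuous. Here $G_0,G_1,\ldots$ is any computable sequence of open balls which forms a basis and whose bounding spheres are null for each one-dimensional marginal of $\mu_X$.
\end{enumerate}
\end{defn}

The first is the setting of \cite[Definitions 1.1, 1.6]{HWZ}.\footnote{There $P_\theta$ need only be a probability measure almost surely. But it is one on $\SR^p$ by \cite[Proposition 3.5]{HWZ}, and its values elsewhere do not affect our positive results.}

\begin{defn}[Consistency notions]
A parameter $\theta$ is \emph{consistent} if $p(U\mid x_n)\to 1$ holds $P_\theta$-a.s.\ for every open $U\ni\theta$. It is \emph{computably consistent} if $p(U\mid x_n)\to I_U(\theta)$ holds $P_\theta$-a.s.\ for every c.e.\ open $U$ with $p(U)$ computable.
\end{defn}

The first notion is the usual one in statistics. The second, from \cite{HWZ}, implies it, since such $U$ form a basis. Our first theorem is the following.

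\begin{thm}[Effective Doob Consistency]\label{thm:doob}
Suppose that the model is identifiable.
\begin{enumerate}
\item\label{doob:1} If it is effectively discrete, then every $\theta$ in $\SR^p$ is computably consistent. Moreover, $p(U\mid x_n)\to I_U(\theta)$ for all $(\theta,x)$ in $\SR^\mu$ and all c.e.\ open $U$ with $p(U)$ computable.
\item\label{doob:2} If it is computable, then every $\theta$ in $\DR^p$ is computably consistent.
\item\label{doob:3} Suppose it is computable and that, for some computable $\nu$ in $\mathcal{P}(Y)$, the law of $x_n$ under $P_\theta$ has a $\nu^n$-density $\ell_n(\theta,\cdot)$, with $\ell_n$ lsc uniformly in $n$. Then every $\theta$ in $\SR^p$ is computably consistent.
\item\label{doob:4} If it is computable and i.i.d., and $\theta\mapsto Q_\theta$ maps the support of $p$ homeomorphically onto its image, then every $\theta$ in $\MLR^p$ is consistent.
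\end{enumerate}
\end{thm}

Part~(\ref{doob:1}) is the full conclusion of \cite[Theorem 1.9]{HWZ} under Doob's own hypothesis. Part~(\ref{doob:4}) covers every computable prior on the nonparametric model $\Omega=\mathcal{P}(\R)$, $Q_\theta=\theta$.

Most of our work goes into showing that these randomness notions are needed, even in models with no degeneracy in the likelihood.

\begin{defn}[Regular models and inconsistency notions]
A computable model is \emph{regular} if for each $n$ the laws of $x_n$ under the various $P_\theta$ are mutually absolutely continuous, and some Borel $f$ satisfies $P_\theta(f=\theta)=1$ for \emph{every} $\theta$.

A parameter $\theta$ is \emph{strongly inconsistent} if it has a neighborhood $N$ such that $\liminf_n p(N\mid x_n)=0$ holds $P_\theta$-a.s. The posterior \emph{wanders} at $\theta$ if $\limsup_n p(V\mid x_n)=1$ holds $P_\theta$-a.s.\ for every open $V$ with $p(V)>0$.
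\end{defn}

Wandering is the behavior found by Freedman \cite{Freedman}. If $p(\{\theta\})=0$, as is the case for every non-random $\theta$, then wandering implies strong inconsistency, since some open set of positive measure is disjoint from a neighborhood of $\theta$.

\begin{thm}[Inconsistency at non-random parameters]\label{thm:incon}
Let $p$ be any computable prior on any computable Polish space $\Omega$.
\begin{enumerate}
\item\label{incon:1} For each Schnorr test there is a regular i.i.d.\ model with $Y=\N$ whose posterior wanders at every parameter captured by the test.
\item\label{incon:2} There is a regular i.i.d.\ model with $Y=\R$ in which every parameter in $\MLR^p$ is consistent, while the posterior wanders at every other parameter.
\item\label{incon:3} Each $\theta_0\notin\DR^p$ is strongly inconsistent in some regular model with $Y=\R$ and independent observations. If the support of $p$ is not compact, the model can be taken to be i.i.d.
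\end{enumerate}
\end{thm}

The two theorems combine to give:

\begin{cor}\label{cor:main}
For any computable prior $p$, the set of parameters which are consistent in all regular models of a given kind is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc}
Observations & Support of $p$ compact & Not compact\\ \hline
in $\N$, i.i.d.\ or arbitrary & $\SR^p$ & $\SR^p$\\
in $\R$, i.i.d. & $\MLR^p$ & $\DR^p$\\
in $\R$, independent or arbitrary & $\DR^p$ & $\DR^p$
\end{tabular}
\end{center}
\end{cor}

So consistency at the Schnorr randoms does not extend to the sample space $\R^\N$, and even Martin-L\"of randomness is too weak there. For instance, with the standard normal prior on $\R$, Chaitin's halting probability is strongly inconsistent in some regular i.i.d.\ model. The corollary concerns classes of models; a particular model may have many more consistent parameters.

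Demuth randomness enters for the following reason. With real data the posterior need not be computable. But it is the limit of the bounded martingale in (\ref{eq:post}), and such a martingale can move by $\epsilon$ in $L_2$ at most $\epsilon^{-2}$ times. Conversely, the successive guesses at a component of a Demuth test can be written into ever later binary digits of the observations. If this is done in reverse order, the statistician meets the correct guess first.

Besides \cite{HWZ}, the closest earlier work is that of Takahashi \cite{Takahashi}, who builds on Vovk and V'yugin \cite{VV}. For a computable joint distribution on $2^\N\times2^\N$, he shows that classical identifiability gives consistency at all Martin-L\"of random parameters. Remark~\ref{rmk:takahashi} lowers the randomness needed in his setting. He also treats complete separable metric spaces. By Theorem~\ref{thm:incon}(\ref{incon:3}), a result of that kind cannot hold for the unrelativized Martin-L\"of randoms when the posterior is conditioned on the exact values of the first $n$ real observations.

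Several of our tools are borrowed. The principle behind Theorem~\ref{thm:doob}(\ref{doob:1}), that martingales with computable limits converge at Schnorr randoms, is developed by Rute \cite{Rute}. Exponentially consistent tests, used for Theorem~\ref{thm:doob}(\ref{doob:4}), go back to Schwartz \cite{Schwartz}. Ackerman, Freer and Roy \cite{AFR} hid halting information in late binary digits to show that conditioning is not computable; see also Bauwens \cite{Bauwens}. Proposition~\ref{prop:continuous} adapts the known reduction of Demuth tests to clopen tests (see \cite[Lemma 2.6]{GT}).

The plan of the paper is this. In \S\ref{sec:tests} we collect facts about tests, and in \S\ref{sec:doob} we prove Theorem~\ref{thm:doob}. In \S\ref{sec:criterion} we give a criterion for inconsistency. We use it to prove the first two parts of Theorem~\ref{thm:incon} in \S\ref{sec:ml}, and the third part and Corollary~\ref{cor:main} in \S\ref{sec:demuth}.

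\section{Tests and majorants}\label{sec:tests}

We use the following standard facts, valid for every computable probability measure on a computable Polish space. Integrals of non-negative lsc functions are left-c.e., and are lsc in any parameters. An lsc function with finite integral is finite on $\MLR^p$. There is a Martin-L\"of test $(U_m)$ with $\bigcap_m U_m=\Omega\setminus\MLR^p$. There is a computable basis of open balls with null bounding spheres, and these balls have computable measure. For all of these see \cite{HR}. Finally, $L_1(p)$ Schnorr tests are finite on $\SR^p$ \cite[Theorem 3.5]{Miyabe}.

In a computable model $\mu_X$ is computable, by the first fact. The fourth fact, applied to $\sum_i 2^{-i-1}\mu_X(x(i)\in\cdot)$, supplies the balls in Definition~\ref{defn:assum}(2).

A \emph{hat} is a function $\theta\mapsto\min(1,\max(0,2-d(\theta,z)/r))$, where $z$ is in the countable dense set of $\Omega$ and $r>0$ is rational. It equals $1$ on its \emph{core} $B(z,r)$ and vanishes off $B(z,2r)$. We count $0$ as a hat with empty core. Given a c.e.\ open $V$, we can list hats below $I_V$ whose cores cover $V$. Fix a computable list $b_1,b_2,\ldots$ in which each code for a hat occurs infinitely often.

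An \emph{elementary function} is one built from hats and $1$ by rational linear combinations, $\max$ and $\min$. Such functions have finite codes, are bounded and computable continuous, and have computable integrals. Every non-negative lsc function is uniformly the limit of an increasing computable sequence of them. It follows that $L_1(p)$ Schnorr tests are computable points of $L_1(p)$, and are closed under $\min$ and $+$.

We often use the following observation. If $u$ is $\omega$-c.e., $r$ is computable, and a total function $v$ is obtained by applying a partial computable function to $k,u(0),\ldots,u(r(k))$, then $v$ is $\omega$-c.e.

\begin{prop}\label{prop:stage}
Let $u$ be $\omega$-c.e. Suppose that from $k$, $u(k)$ and $s$ one can compute a real $a_{k,s}\geq0$, which is non-decreasing in $s$ and bounded by a computable function $B(k)$. Let $\epsilon_k>0$ be a computable sequence of rationals. Then some $\omega$-c.e.\ function $s(k)$ satisfies $\sup_s a_{k,s}-a_{k,s(k)}\leq\epsilon_k$.
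\end{prop}
\begin{proof}
Let $r(k)\geq-1$ be the largest integer with $r(k)\epsilon_k<\sup_s a_{k,s}$. For each guess at $u(k)$, approximate $r(k)$ from below, never going above $B(k)/\epsilon_k$. This shows that $r$ is $\omega$-c.e. Given $u(k)$ and $r(k)$, search for $s$ with $a_{k,s}>r(k)\epsilon_k$.
\end{proof}

\begin{prop}[Tests made of continuous functions]\label{prop:continuous}
For each Demuth test there is an $\omega$-c.e.\ sequence of elementary functions $\phi_k:\Omega\to[0,1]$ such that $\int\phi_k\,dp\leq2^{-k}$ and every captured $\theta$ has $\phi_k(\theta)=1$ for infinitely many $k$. For a Schnorr test the sequence can be taken computable.
\end{prop}
\begin{proof}
Let the test be $(V_j)$ and let $g=\sum_j I_{V_j}$. Let $\psi_{j,s}$ be the maximum of the first $s$ hats listed for $V_j$, and let $g_{k,s}=\sum_{j\leq2k+2}\psi_{j,s}$. By Proposition~\ref{prop:stage} there is an $\omega$-c.e.\ $s(k)\geq k$ such that $g_k:=g_{k,s(k)}$ has integral within $4^{-k-1}$ of $\sum_{j\leq 2k+2}p(V_j)$. For a Schnorr test we can compute $s(k)$. Then $g_k\leq g$ and $\int(g-g_k)\,dp\leq4^{-k}/2$. So
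\[
\phi_k=\min(1,2^k|g_{k+1}-g_k|)
\]
has integral at most $2^{-k}$. If $\theta$ is captured then $g_k(\theta)\to\infty$, because $s(k)\geq k$. Hence $|g_{k+1}(\theta)-g_k(\theta)|\geq2^{-k}$ infinitely often.
\end{proof}

The next notion lets us treat both kinds of model in Definition~\ref{defn:assum} at once.

\begin{defn}
An integrable Borel function $f\geq0$ on $\Omega$ is \emph{tame} if from a rational $\epsilon>0$ one can compute an $L_1(p)$ Schnorr test $g$ with $g\geq f$ on $\SR^p$ and $\int(g-f)\,dp\leq\epsilon$. We call $g$ an \emph{$\epsilon$-majorant} of $f$.
\end{defn}

Note that a tame function has computable integral.

\begin{prop}\label{prop:tame}
The following hold, with tameness obtained uniformly.
\begin{enumerate}
\item\label{tame:1} If $f\geq0$ agrees on $\SR^p$ with a difference of $L_1(p)$ Schnorr tests, then $f$ is tame. In particular, $I_U$ and $1-I_U$ are tame for c.e.\ open $U$ with $p(U)$ computable.
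\item\label{tame:2} The sum and the minimum of two tame functions are tame.
\item\label{tame:3} Let $f_0,f_1,\ldots$ be uniformly tame, with $f=\sum_kf_k$ integrable. Then $f$ is finite on $\MLR^p$. If $\int f\,dp$ is computable, then $f$ is tame.
\item\label{tame:4} Let $f_k$ be tame with $\int f_k\,dp\leq4\cdot4^{-k}$. Then $\sum_kf_k$ is finite on $\SR^p$ if the sequence of indices of the $f_k$ is computable, and on $\DR^p$ if it is $\omega$-c.e. In particular, a tame function with integral zero vanishes on $\SR^p$.
\end{enumerate}
\end{prop}
\begin{proof}
For (\ref{tame:1}), let $f=g-h$ on $\SR^p$, and let $h_s$ be elementary and increase to $h$. Then $\max(0,g-h_s)$ is lsc, and on $\SR^p$ it equals $g-h_s\geq f$. Its integral is computable and exceeds that of $f$ by $\int(h-h_s)\,dp$, which is computable and tends to $0$.

For (\ref{tame:2}), take the sum or minimum of two $\epsilon/2$-majorants.

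For (\ref{tame:3}), add up $\epsilon2^{-k-1}$-majorants of the $f_k$. The result is lsc, and its integral exceeds $\int f\,dp$ by a computable real which is at most $\epsilon$.

For (\ref{tame:4}), let $g_k$ be a $4^{-k}$-majorant of $f_k$. In the computable case $\sum_kg_k$ is an $L_1(p)$ Schnorr test. In the $\omega$-c.e.\ case the sets $\{g_k>5\cdot2^{-k}\}$ form a Demuth test, by Markov's inequality. For the last claim, take a constant sequence.
\end{proof}

Call an event \emph{observable} if it lies in some $\F_{n,m}$. We code observable events by Boolean expressions. They form an algebra which generates the Borel sets of $\X$.

\begin{prop}\label{prop:likelihood}
In an effectively discrete or computable model, $\theta\mapsto P_\theta(C)$ is tame, uniformly in observable $C$. Hence, if $U$ is c.e.\ open with $p(U)$ computable, then $\mu(U\times C)$ and $\mu(U^c\times C)$ are computable uniformly in $C$.
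\end{prop}
\begin{proof}
Let $C\in\F_{n,m}$. In the discrete case $P_\theta(C)$ is the sum of the tame functions $P_\theta([\sigma])$ over a computable set of strings of length $n$. So $\mu_X(C)$ is left-c.e., as is $\mu_X(C^c)$. Thus it is computable, and Proposition~\ref{prop:tame}(\ref{tame:3}) applies.

In the computable case it suffices to treat atoms $C$. Replacing the complement of each ball by the complement of the corresponding closed ball gives a c.e.\ open $C^\circ\subseteq C$ of the same $\mu_X$-measure. The functions $g_C(\theta)=P_\theta(C^\circ)$ are lsc. Their integrals are left-c.e.\ and add up to $1$, so they are computable. Now $1-\sum_Cg_C$ is tame with integral zero, so it vanishes on $\SR^p$. Thus $P_\theta(C)=g_C(\theta)$ on $\SR^p$, and Proposition~\ref{prop:tame}(\ref{tame:1}) applies.

Finally, $I_U(\theta)P_\theta(C)=\min(I_U(\theta),P_\theta(C))$ is tame, and likewise for $U^c$.
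\end{proof}

\section{Proof of Theorem~\ref{thm:doob}}\label{sec:doob}

In this section the model is identifiable, and is effectively discrete or computable. Fix a c.e.\ open $U$ with $p(U)$ computable, and write
\[
M_{n,m}(x)=p_m(U\mid x_n),\qquad e_{n,m}=\int M_{n,m}^2\,d\mu_X,\qquad e_n=\sup_me_{n,m}.
\]
The array $M_{n,m}$ is a martingale in each index when the other is fixed. So $e_{n,m}$ increases with $m$ to $e_n=\int p(U\mid x_n)^2\,d\mu_X\leq 1$, and for $m\leq m'$,
\begin{equation}\label{eq:energy}
\int(M_{n,m'}-M_{n,m})^2\,d\mu_X=e_{n,m'}-e_{n,m}.
\end{equation}
The function $\Gamma(a,b)=\min(a,b)^2/b$, with $\Gamma(a,0)=0$, is computable and Lipschitz on $[0,\infty)^2$. Since $e_{n,m}$ is the sum of $\Gamma(\mu(U\times C),\mu_X(C))$ over the atoms $C$ of $\F_{n,m}$, it is uniformly computable.

The following proposition contains the main argument.

\begin{prop}\label{prop:key}
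There is an $\omega$-c.e.\ sequence of pairs of observable events $C_k,C_k'$ such that the sets $E_k=(U\times C_k)\cup(U^c\times C_k')$ satisfy:
\begin{enumerate}
\item $\mu(E_k)\leq4\cdot4^{-k}$;
\item if $(\theta,x)$ lies in only finitely many $E_k$, then $p(U\mid x_n)\to I_U(\theta)$.
\end{enumerate}
If $e_n$ is uniformly computable, the sequence can be taken computable.
\end{prop}
\begin{proof}
Let $f$ witness identifiability. Then $U\times\X$ and $\Omega\times f^{-1}(U)$ differ by a $\mu$-null set, and $f^{-1}(U)$ can be approximated in measure by observable events. So for each $k$ there is an observable $B_k$ such that
\[
D_k=(U\times B_k^c)\cup(U^c\times B_k)\quad\text{has}\quad\mu(D_k)<8^{-k}.
\]
By Proposition~\ref{prop:likelihood} we can find $B_k$ by search. Compute $N_0<N_1<\cdots$ with $B_k\in\F_{N_k,N_k}$. By Proposition~\ref{prop:stage} there is an $\omega$-c.e.\ sequence $m_k$ with
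\begin{equation}\label{eq:mk}
\sum_{n<N_{k+1}}(e_n-e_{n,m_k})\leq16^{-k}.
\end{equation}
Increasing its terms, we may assume that $m_k\geq N_k$ and $m_k<m_{k+1}$. If $e_n$ is uniformly computable, we can compute such a sequence.

Call an atom of $\F_{N_{k+1},m_{k+1}}$ \emph{$k$-good} if it has positive measure and, on it,
\begin{enumerate}[label=(\alph*)]
\item $|M_{n,m_k}-I_{B_k}|<2^{-k}$ whenever $N_k\leq n<N_{k+1}$;
\item $|M_{n,m}-M_{n,m_k}|<2^{-k}$ whenever $n<N_{k+1}$ and $m_k\leq m\leq m_{k+1}$.
\end{enumerate}
For $n\geq N_k$ the quantity in (a) is the conditional probability of $D_k$ given $\F_{n,m_k}$. By Doob's maximal inequality in $n$, (a) fails with probability at most $2^k8^{-k}=4^{-k}$. By the maximal inequality in $m$, together with (\ref{eq:energy}) and (\ref{eq:mk}), (b) fails with probability at most $4^k16^{-k}=4^{-k}$.

Given $m_k$ and $m_{k+1}$, the $k$-good atoms can be enumerated. Enumerate them until their total measure is seen to exceed $1-3\cdot4^{-k}$, and let $H_k$ be the complement of those enumerated. Put $C_k=B_k^c\cup H_k$ and $C_k'=B_k\cup H_k$. Then $E_k=D_k\cup(\Omega\times H_k)$, which gives (1).

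For (2), suppose that $(\theta,x)\notin E_j$ for all $j\geq k$. Let $N_k\leq n<N_{k+1}$ and $m\geq m_k$. Applying (b) at $k,k+1,\ldots$ in turn gives $|M_{n,m}(x)-M_{n,m_k}(x)|\leq\sum_{j\geq k}2^{-j}$. Also $I_{B_k}(x)=I_U(\theta)$, as $(\theta,x)\notin D_k$. With (a) we get $|M_{n,m}(x)-I_U(\theta)|\leq3\cdot2^{-k}$. Let $m\to\infty$, and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doob}(\ref{doob:1})--(\ref{doob:3})]
Write $E_k^\theta$ for the section of $E_k$ at $\theta$. The function
\[
P_\theta(E_k^\theta)=\min(I_U(\theta),P_\theta(C_k))+\min(1-I_U(\theta),P_\theta(C_k'))
\]
is tame, uniformly in $C_k,C_k'$, and its integral is $\mu(E_k)$. By Proposition~\ref{prop:tame}(\ref{tame:4}), $\sum_kP_\theta(E_k^\theta)<\infty$ for $\theta$ in $\DR^p$, and for $\theta$ in $\SR^p$ if $e_n$ is uniformly computable. For such $\theta$, the Borel--Cantelli Lemma and Proposition~\ref{prop:key} show that $p(U\mid x_n)\to I_U(\theta)$ holds $P_\theta$-a.s. This proves (\ref{doob:2}).

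For (\ref{doob:1}), we have $M_{n,m}(x)=p(U\mid x_n)$ unless $x(i)\geq m$ for some $i<n$. The probability of this exception is computable, tends to $0$ as $m\to\infty$, and bounds $e_n-e_{n,m}$. So $e_n$ is uniformly computable, and the claim about parameters follows. As for pairs, $\mu$ is computable by \cite[Proposition 3.1]{HWZ}, and observable events are effectively clopen. So Proposition~\ref{prop:tame}, applied to $(\Omega\times\X,\mu)$, shows that the $I_{E_k}$ are uniformly tame and have finite sum on $\SR^\mu$.

For (\ref{doob:3}), the functions $a=\int_U\ell_n(\theta,\cdot)\,dp$ and $b=\int_\Omega\ell_n(\theta,\cdot)\,dp$ are lsc with $\nu^n$-integrals $p(U)$ and $1$. Hence they are computable points of $L_1(\nu^n)$, uniformly in $n$. As $\Gamma$ is Lipschitz, $e_n=\int\Gamma(a,b)\,d\nu^n$ is uniformly computable.
\end{proof}

In the remaining part the errors are summable over all sample sizes, so no guesses need to be revised.

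\begin{proof}[Proof of Theorem~\ref{thm:doob}(\ref{doob:4})]
Let $\theta_0\in\MLR^p\cap U$. It suffices to show that $p(U\mid x_n)\to1$ holds $P_{\theta_0}$-a.s. The point $\theta_0$ is in no null c.e.\ open set, so it is in the support $K$ of $p$. By hypothesis there are continuous $\varphi_1,\ldots,\varphi_r:Y\to[0,1]$ and $\delta>0$ such that
\[
\Delta(Q):=\max_l\Big|\int\varphi_l\,dQ-\int\varphi_l\,dQ_{\theta_0}\Big|
\]
satisfies $\Delta(Q_\theta)\geq3\delta$ on $K\setminus U$. Choose a c.e.\ open $V\ni\theta_0$ of computable measure on which $\Delta(Q_\theta)<\delta$. Let $S_n$ be the event that the empirical measure of $x_n$ has $\Delta\geq2\delta$. By Hoeffding's inequality, $\mu(V\times S_n)+\mu(U^c\times S_n^c)\leq4re^{-2n\delta^2}$. Approximating $S_n$, we find an integer $c$ such that for each $n\geq1$ some $T_n\in\bigcup_m\F_{n,m}$ has
\[
\mu(V\times T_n)+\mu(U^c\times T_n^c)<cn^{-3}.
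\]
We can compute such a sequence $T_n$ by search.

Let $W_n$ be the union, over all $m$, of the atoms $C$ of $\F_{n,m}$ such that $n\cdot\mu(U^c\times(C\setminus T_n))>\mu_X(C)$. The maximal inequality gives $\mu_X(W_n)\leq cn^{-2}$. These atoms can be enumerated, so $T_n\cup W_n$ is uniformly the disjoint union of a computable sequence of observable events. Therefore $\sum_nI_V(\theta)P_\theta(T_n\cup W_n)$ is an integrable sum of uniformly tame functions. By Proposition~\ref{prop:tame}(\ref{tame:3}) it is finite at $\theta_0$.

So $P_{\theta_0}$-almost every $x$ lies outside $T_n\cup W_n$ for all large $n$. By the last claim of Proposition~\ref{prop:tame}(\ref{tame:4}), $P_{\theta_0}$-almost every $x$ also avoids all $\mu_X$-null atoms. For such $x$ and $n$, and $m$ so large that $T_n\in\F_{n,m}$, we have $1-M_{n,m}(x)\leq1/n$. Hence $p(U\mid x_n)\geq1-1/n$.
\end{proof}

\begin{rmk}\label{rmk:takahashi}
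Takahashi \cite{Takahashi} assumes only that $\mu$ is a computable measure on $2^\N\times2^\N$, and puts $P_\theta(C)=\lim_n\mu([\theta_n]\times C)/p([\theta_n])$ for clopen $C$. If $\mu$ is identifiable and $U$ is clopen, the proof of Proposition~\ref{prop:key} still applies, and gives a computable sequence of clopen $E_k$. So the posterior converges weakly to the point mass at $\theta$ for all $(\theta,x)$ in $\SR^\mu$.

Now let $\theta$ be computably $p$-random. Then $\xi([\theta_n])/p([\theta_n])$ converges to a finite limit for each computable finite measure $\xi$ (see \cite{Rute}), so $P_\theta$ is defined. Taking $\xi(A)=\sum_k\mu(E_k\cap(A\times2^\N))$ and using Fatou's Lemma, we get $\sum_kP_\theta(E_k^\theta)<\infty$. Thus in Takahashi's setting all computably random parameters are consistent, and not only the Martin-L\"of random ones.
\end{rmk}

\section{A criterion for inconsistency}\label{sec:criterion}

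All our counterexamples have a common form. A \emph{family} is a sequence $q_i(y\mid\theta)$, $i\geq1$, of strictly positive probability densities in $y\in[0,1)$, jointly Borel in $(y,\theta)$, such that $\theta\mapsto\int_Dq_i(y\mid\theta)\,dy$ is computable continuous uniformly in $i$ and the dyadic interval $D$. A family determines two models with $Y=\R$:
\begin{itemize}[leftmargin=*]
\item In the \emph{sequential model} the observations are independent, and the $i$-th has density $q_i(\cdot\mid\theta)$.
\item In the \emph{mixture model} the observations are i.i.d., and $Q_\theta$ has density $2^{-i}q_i(y\mid\theta)$ at $i+y$. We call $i$ the \emph{label} of the observation $i+y$.
\end{itemize}
Both are computable, since the masses of short dyadic intervals give effective approximations in the weak topology. In both, the laws of $x_n$ are mutually absolutely continuous, so we may and do compute posteriors by Bayes' formula with these densities.

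The mixture model is regular as soon as $\theta\mapsto Q_\theta$ is injective. Indeed, the empirical measures converge $P_\theta$-a.s.\ to $Q_\theta$, and a continuous injection between Polish spaces has Borel range and Borel inverse \cite[\S15.A]{Kechris}.

Fix a family, a parameter $\theta_0$ and a Borel set $N\subseteq\Omega$.

\begin{defn}
A probability density $\rho$ on $[0,1)$ is \emph{$(i,\epsilon)$-misleading} if there are $a>0$, $0<\kappa\leq1$ and a Borel set $F$ with $p(F)>0$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item $q_j(\cdot\mid\theta)\geq\kappa\, q_j(\cdot\mid\theta_0)$ for all $\theta\in F$ and $j<i$;
\item $q_i(\cdot\mid\theta)\geq a\rho$ for all $\theta\in F$;
\item $\int_N\int_{\{\rho>0\}}q_i(y\mid\theta)\,dy\,dp(\theta)\leq\epsilon\, a\,\kappa^{2^i}p(F)$.
\end{enumerate}
\end{defn}

Informally, one observation drawn from $\rho$ favors $F$ over $N$ so heavily that $2^i$ observations with smaller labels cannot make up for it.

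\begin{prop}\label{prop:criterion}
Suppose that for each $\epsilon>0$ there are infinitely many $i$ such that $4q_i(\cdot\mid\theta_0)$ is at least some finite convex combination of $(i,\epsilon)$-misleading densities. Then in the mixture model $\liminf_np(N\mid x_n)=0$ holds $P_{\theta_0}$-a.s.
\end{prop}
\begin{proof}
Fix $\epsilon$ and such an $i$, and let $n=2^i$. Consider the event that exactly one of the first $n$ labels is $i$ and the others are smaller. Its probability is $(1-2^{1-i})^{2^i-1}$, which tends to $e^{-2}$ and so exceeds $1/8$ for large $i$. Condition on labels $j_1,\ldots,j_n$ of this kind. By symmetry assume that $j_n=i$. Let $\rho$ be $(i,\epsilon)$-misleading, and for $y\in[0,1)^n$ put
\[
L_\theta(y)=\prod_{t\leq n}q_{j_t}(y_t\mid\theta),\qquad\Lambda_\rho(y)=\rho(y_n)\prod_{t<n}q_{j_t}(y_t\mid\theta_0).
\]
The posterior of $N$ is $R(y)=\int_NL_\theta(y)\,dp/\int_\Omega L_\theta(y)\,dp$. By (M1) and (M2), the denominator is at least $a\kappa^np(F)\Lambda_\rho(y)$. Integrating out $y_1,\ldots,y_{n-1}$ and using (M3), we get
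\[
\int R\Lambda_\rho\,dy\leq\frac{1}{a\kappa^np(F)}\int_N\int_{\{\rho(y_n)>0\}}L_\theta(y)\,dy\,dp\leq\epsilon.
\]
So $R\leq2\epsilon$ with $\Lambda_\rho$-probability at least $1/2$. The true conditional density $L_{\theta_0}$ is at least a quarter of a convex combination of such $\Lambda_\rho$. Therefore
\begin{equation}\label{eq:inprob}
P_{\theta_0}\big(p(N\mid x_n)\leq2\epsilon\big)\geq1/64\quad\text{for infinitely many }n.
\end{equation}
Thus, with probability at least $1/64$, we have $p(N\mid x_n)\leq2\epsilon$ infinitely often. This event is invariant under finite permutations of the observations. By the Hewitt--Savage zero-one law it has probability one. Now let $\epsilon\to0$.
\end{proof}

\begin{rmk}\label{rmk:wander}
To show that the posterior wanders at $\theta_0$, it is enough to verify the hypothesis for $N=\{b=0\}$ whenever $b$ is a hat whose core has positive measure. For, each open $V$ with $p(V)>0$ contains $\{b>0\}$ for some such $b$.
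\end{rmk}

The following way of building families uses the device of \cite{AFR}.

\begin{defn}[Digit families]\label{defn:digit}
Let $\delta_i\in(0,1/4]$ be a computable non-increasing sequence of rationals. Let a partial computable procedure assign to some $i\geq1$, called \emph{active}, a computable continuous $c_i:\Omega\to[0,1]$. For inactive $i$ put $q_i=1$. For active $i$, let $s_i\geq1$ be the number of steps which the procedure takes on $i$, let $A_i$ be the set of $y$ whose $s_i$-th binary digit is $1$, and put
\[
\pi_i=\delta_i+(1-2\delta_i)c_i,\qquad
q_i(y\mid\theta)=\begin{cases}2\pi_i(\theta)&\text{if }y\in A_i,\\2-2\pi_i(\theta)&\text{if }y\notin A_i.\end{cases}
\]
If all $i$ are active, we may use $s_i=1$ instead.
\end{defn}

This is a family. To compute the mass of a dyadic interval of length $2^{-s}$, run the procedure on $i$ for $s$ steps. If it has halted, use the formula. If not, the mass is $2^{-s}$, whether or not $i$ is active. We note that $2\delta_i\leq q_i\leq2$. For active $i$, the set $A_i$ has mass $\pi_i\leq\delta_i+c_i$, and the density $\rho=2I_{A_i}$ satisfies $q_i(\cdot\mid\theta)\geq\rho/2$ wherever $c_i(\theta)=1$.

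\section{Inconsistency off the Schnorr and Martin-L\"of randoms}\label{sec:ml}

In both constructions of this section, the odd labels identify the parameter and the even labels mislead.

\begin{proof}[Proof of Theorem~\ref{thm:incon}(\ref{incon:1})]
Let $\phi_j$ be the computable sequence from Proposition~\ref{prop:continuous}. Put $\delta_1=1/4$ and $\delta_i=2^{-i}\delta_{i-1}^{2^i}$. Compute $n_1<n_2<\cdots$ with $2^{1-n_k}\leq\delta_{2k}$. Let $k^+$ be the next index after $k$ at which the code of $b_k$ recurs, and put
\[
\Phi_k=\max\{\phi_j:n_k\leq j<n_{k^+}\},\qquad c_{2k-1}=b_k,\qquad c_{2k}=\max(b_k,\Phi_k).
\]
Then $\int\Phi_k\,dp\leq\delta_{2k}$. Take the mixture model of this digit family, with all $s_i=1$. It is regular, because $Q_\theta$ determines each $b_k(\theta)$ and hats separate points. Its density at $z\geq 1$ depends only on $\lfloor2z\rfloor$. So replacing each observation $z$ by $\lfloor2z\rfloor-2$ gives a regular i.i.d.\ model with $Y=\N$ and the same posteriors.

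Let $\theta_0$ be captured. Fix a code for a hat $b$ whose core $F$ has positive measure, and let $N=\{b=0\}$. As $k$ runs over the occurrences of this code, the intervals $[n_k,n_{k^+})$ cover a tail of $\N$. So $\Phi_k(\theta_0)=1$ for infinitely many of these $k$. For such $k$ take $i=2k$, $\rho=2I_{A_i}$, $a=1/2$ and $\kappa=\delta_{i-1}$. Then (M1) holds since $2\delta_j\leq q_j\leq2$. As $c_i=1$ on $F\cup\{\theta_0\}$, we have (M2) and $q_i(\cdot\mid\theta_0)\geq\rho/2$. On $N$ we have $c_i=\Phi_k$, so
\[
\int_N\pi_i\,dp\leq2\delta_i=2^{2-i}a\kappa^{2^i}.
\]
Hence $\rho$ is $(i,2^{2-i}/p(F))$-misleading. We finish by Proposition~\ref{prop:criterion} and Remark~\ref{rmk:wander}.
\end{proof}

For a Martin-L\"of test we cannot tell when most of a component has been enumerated. So one label must serve infinitely many pieces of the component, and we give each piece its own block of digits. Late pieces force large densities. We compensate at the next even label by passing, inside each piece, to a much smaller component of the test.

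\begin{proof}[Proof of Theorem~\ref{thm:incon}(\ref{incon:2})]
Let $(U_m)$ be a Martin-L\"of test with $\bigcap_mU_m=\Omega\setminus\MLR^p$. Define $q_{2k-1}$ by the formula of Definition~\ref{defn:digit}, using the function $b_k$, the first digit, and $\delta=1/4$. Thus $1/2\leq q_{2k-1}\leq3/2$.

\emph{Construction}. By recursion on even $i$ we define $q_i\geq1/2$, and uniformly compute c.e.\ opens $B_{i,s}$ and integers $K_{i,s}\geq2$ for $s\geq1$, such that
\begin{equation}\label{eq:invariant}
\Omega\setminus\MLR^p\subseteq\bigcup_sB_{i,s},\qquad q_j(\cdot\mid\theta)\leq K_{i,s}\ \text{ for }\theta\in B_{i,s},\ 1\leq j\leq i+1.
\end{equation}
Start with $B_{0,s}=\Omega$ and $K_{0,s}=2$. Now let $i=2k\geq2$; we suppress $i$ in the auxiliary objects. For $r\geq1$ put
\[
\kappa_r=\frac{1}{2K_{i-2,r}},\qquad\epsilon_r=2^{-i}\kappa_r^{2^i},\qquad O_r=B_{i-2,r}\cap U_{m(r)},
\]
where $m(r)$ is least with $2^{-m(r)}\leq2^{-r-1}\epsilon_r$. The set $O=\bigcup_rO_r$ contains $\Omega\setminus\MLR^p$, and $p(O)\leq2^{-i}$.

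Compute hats $\beta_1,\beta_2,\ldots$ and indices $r(s)$ such that $\beta_s\leq I_{O_{r(s)}}$ and the cores of the $\beta_s$ cover $O$. Let $B_{i,s}$ be the core of $\beta_s$. Put $\psi_0=0$, $\psi_s=\max(\beta_1,\ldots,\beta_s)$ and $t_s=\psi_s-\psi_{s-1}$. Since $0\leq t_s\leq\beta_s$ and $\sum_st_s\leq1$, we have $\sum_{s:r(s)=r}t_s\leq I_{O_r}$. Compute rationals $a_s$ with
\[
0<a_s-\frac{1}{\epsilon_{r(s)}}\int t_s\,dp<2^{-s-1}.
\]
Then $\sum_sa_s\leq\sum_rp(O_r)/\epsilon_r+1/2\leq1$.

Compute pairwise disjoint finite sets $J_s$ of digit positions, with $\min J_s>s$ and $2^{-|J_s|}\leq\epsilon_{r(s)}a_s$. Let $A_s$ be the set of $y$ whose digits in $J_s$ are all $1$. Under Lebesgue measure these sets are independent and have summable measures. Delete from each of them the null set of points which lie in infinitely many. Put $\rho_s=2^{|J_s|}I_{A_s}$ and
\[
v_s=\tfrac14\big(t_s+a_sb_k(1-\psi_s)\big),\qquad q_i(y\mid\theta)=1+\sum_sv_s(\theta)(\rho_s(y)-1).
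\]
As $\sum_sv_s\leq1/2$, this is a probability density bounded below by $1/2$. Only the terms with $s<S$ affect the mass of a dyadic interval of length $2^{-S}$, so these masses are computable continuous in $\theta$. On $B_{i,s}$ we have $\psi_s=1$, and so $v_{s'}=0$ for all $s'>s$. Also $B_{i,s}\subseteq B_{i-2,r(s)}$. Hence (\ref{eq:invariant}) holds with
\[
K_{i,s}=\max\big(K_{i-2,r(s)},2^{|J_1|},\ldots,2^{|J_s|}\big).
\]
This defines a family, and we take its mixture model.

\emph{Consistency on $\MLR^p$}. The value $b_k(\theta)$ is an affine function of $Q_\theta([2k-\frac12,2k))$, and the $Q_\theta$ have no atoms. So if $Q_{\theta_n}\to Q_\theta$ weakly, then $b_k(\theta_n)\to b_k(\theta)$ for all $k$, whence $\theta_n\to\theta$. Thus $\theta\mapsto Q_\theta$ is a homeomorphism onto its image. The model is therefore regular, and Theorem~\ref{thm:doob}(\ref{doob:4}) applies.

\emph{Wandering off $\MLR^p$}. Let $\theta_0\notin\MLR^p$, let $b$ be a hat whose core has positive measure, and let $N=\{b=0\}$. Take $i=2k$ with $b_k=b$, so large that $F=\{b=1\}\setminus O$ has at least half the measure of $\{b=1\}$. Since $\theta_0$ is in some $B_{i,s}$, only finitely many $t_s(\theta_0)$ are non-zero, and they add up to $1$. Moreover $4q_i(\cdot\mid\theta_0)\geq\sum_st_s(\theta_0)\rho_s$.

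Suppose that $t_s(\theta_0)>0$, and put $r=r(s)$, $\kappa=\kappa_r$ and $a=a_s/4$. Then $\theta_0\in O_r\subseteq B_{i-2,r}$, so (M1) follows from (\ref{eq:invariant}) and $q_j\geq1/2$. On $F$ we have $v_s=a$, which gives (M2) for $\rho_s$. By independence, $\int_{A_s}(\rho_{s'}-1)\,dy=0$ for $s'\neq s$. Since $v_s=t_s/4$ on $N$,
\[
\int_N\int_{A_s}q_i\,dy\,dp\leq2^{-|J_s|}+\int t_s\,dp\leq2\epsilon_ra_s=2^{3-i}a\kappa^{2^i}.
\]
So $\rho_s$ is $(i,2^{4-i}/p(b=1))$-misleading. Again we finish by Proposition~\ref{prop:criterion} and Remark~\ref{rmk:wander}.
\end{proof}

\section{Inconsistency off the Demuth randoms}\label{sec:demuth}

We first distribute the guesses of a Demuth test over blocks of labels. There is an apparent circularity: a component must be very small compared with the total length of the preceding blocks, while those blocks must have room for the guesses at all earlier components. We break it by discarding every other block.

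\begin{prop}\label{prop:slots}
Let $\theta_0\notin\DR^p$, and let $\eta$ be a computable function with positive rational values. There are a computable sequence $1=l_1<l_2<\cdots$ and a partial computable assignment $i\mapsto u_i$ of elementary functions $\Omega\to[0,1]$ such that $u_{l_k}=b_k$ for all $k$, and for infinitely many $k$ the least $i>l_k$ with $u_i$ defined satisfies
\begin{equation}\label{eq:slot}
i<l_{k+1},\qquad u_i(\theta_0)=1,\qquad\int u_i\,dp\leq\eta(l_k).
\end{equation}
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:continuous} to a test capturing $\theta_0$. By truncation we may assume that all guesses at the $\phi_j$ are elementary functions with values in $[0,1]$. Let $G(n)$ be a computable bound on the total number of changes in the guesses at $\phi_0,\ldots,\phi_{n-1}$. Put $L_1=L_2=1$, and compute $n_1,n_2,L_3,n_3,L_4,n_4,\ldots$ in this order, so that $n_k$ is strictly increasing and
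\[
2^{1-n_k}\leq\eta(L_k),\qquad L_{k+2}=L_k+G(n_{k+1})+2.
\]
Let $\Phi_k=\max\{\phi_j:n_k\leq j<n_{k+1}\}$. Then $\int\Phi_k\,dp\leq\eta(L_k)$. There are fewer than $L_{k+2}-L_k$ successive guesses at $\Phi_k$, and the last is correct.

Since $\Phi_k(\theta_0)=1$ infinitely often, we can fix $e\in\{0,1\}$ such that $\Phi_{2k-e}(\theta_0)=1$ for infinitely many $k$. Put $l_k=L_{2k-e}$ and $u_{l_k}=b_k$. If a $j$-th guess at $\Phi_{2k-e}$ appears, where $j\geq 1$, let $u_{l_{k+1}-j}$ be that guess. These labels lie strictly between $l_k$ and $l_{k+1}$, and the least one used carries the last guess.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{thm:incon}(\ref{incon:3})]
As $p(\{\theta_0\})=0$, some hat $h$ vanishes on a neighborhood $N$ of $\theta_0$ and has a core $F$ of positive measure. Put $\delta_1=1/4$ and $\delta_{l+1}=2^{-l}\delta_1\cdots\delta_l$. Apply Proposition~\ref{prop:slots} with $\eta(l)=\delta_{l+1}$. Let $c_{l_k}=b_k$, and let $c_i=\max(u_i,h)$ for the other $i$ with $u_i$ defined. Take the sequential model of this digit family, and write $y_i$ for its $i$-th observation.

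For every $\theta$ and every hat $b$, the relative frequency of the events $y_{l_k}\in A_{l_k}$, among the $k$ with $b_k=b$, tends $P_\theta$-a.s.\ to $b(\theta)$. The continuous injection $\theta\mapsto(b_k(\theta))_k$ has a Borel inverse. So the model is regular.

Let $k,i$ be as in (\ref{eq:slot}), and put $l=l_k$. We have $2\delta_j\leq q_j\leq2$ for $j\leq l$, and $q_j=1$ for $l<j<i$. So if $y_i\in A_i$, Bayes' formula gives
\[
p(N\mid x_i)\leq\frac{\int_N\pi_i\,dp}{\delta_1\cdots\delta_l\int_F\pi_i\,dp}\leq\frac{2\delta_{l+1}}{\delta_1\cdots\delta_l\cdot p(F)/2}=\frac{2^{2-l}}{p(F)}.
\]
Since $c_i(\theta_0)=1$, we have $P_{\theta_0}(y_i\notin A_i)=\delta_i$. These probabilities are summable, so $\theta_0$ is strongly inconsistent.
\end{proof}

In a mixture model the early labels are seen many times before label $i$ is seen at all, and we cannot afford any $\kappa<1$. So we need a distant set of parameters which imitates $\theta_0$ \emph{exactly} on the early labels. The next proposition leaves only finitely many patterns to imitate, and non-compactness gives room for them all.

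\begin{prop}\label{prop:sharp}
Let $\theta_0\in\MLR^p$. There is a computable operation $u\mapsto u^\sharp$ on codes of elementary functions $\Omega\to[0,1]$ such that $u^\sharp=1$ where $u=1$, $u^\sharp\leq2u$ everywhere, and $u^\sharp(\theta_0)\in\{0,1\}$.
\end{prop}
\begin{proof}
If $u$ has code $e$, search for rationals $1/2\leq\alpha<\beta\leq1$ with $p(\alpha\leq u\leq\beta)<2^{-e}$. This is a c.e.\ condition, and it is met because $[1/2,1]$ contains arbitrarily many disjoint closed intervals. The sets $\{\alpha<u<\beta\}$ form a Martin-L\"of test, so $\theta_0$ lies in only finitely many of them. For these finitely many codes, replace $(\alpha,\beta)$ by a rational subinterval which omits $u(\theta_0)$. Now put $u^\sharp=\min(1,\max(0,(u-\alpha)/(\beta-\alpha)))$.
\end{proof}

\begin{proof}[Proof of the second claim of Theorem~\ref{thm:incon}(\ref{incon:3})]
By Theorem~\ref{thm:incon}(\ref{incon:2}) we may assume that $\theta_0\in\MLR^p$.

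\emph{Distant sets}. The support of $p$ is complete and not compact, so it is not totally bounded. Fix a rational $r>0$ such that it is not covered by finitely many closed balls of radius $6r$. List the countable dense set as $w_1,w_2,\ldots$, with $\theta_0\in N:=B(w_1,r)$. Successively search for points $z_n$ of the dense set such that $p(B(z_n,r))>0$ and $z_n$ is at distance more than $5r$ from each of $z_1,\ldots,z_{n-1},w_1,\ldots,w_n$. These conditions are c.e., and the search succeeds by the choice of $r$.

The hats $h_n$ with cores $B(z_n,r)$ have disjoint supports, and $h_n$ vanishes on $B(w_j,r)$ for $n\geq j$. In particular all of them vanish on $N$. Also, any sum $\sum_nh_ng_n$ with $g_n$ uniformly computable continuous is computable continuous, since on $B(w_j,r)$ only the terms $n<j$ matter. Re-index the hats and their cores by binary strings, as $h_\tau$ and $F_\tau$.

\emph{The model}. Compute a non-increasing sequence of rationals $\delta_i\in(0,1/4]$ such that $\delta_{l+1}\leq2^{-l}p(F_\tau)$ for all $\tau$ of length $l$. Apply Proposition~\ref{prop:slots} with $\eta(l)=\delta_{l+1}$. Let $\tau[i]$ be the $i$-th bit of $\tau$ if $1\leq i\leq|\tau|$, and $1$ if $i>|\tau|$. Whenever $u_i$ is defined, put
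\[
c_i=u_i^\sharp+\sum_{k:\,i<l_{k+1}}\ \sum_{|\tau|=l_k}h_\tau\cdot(\tau[i]-u_i^\sharp).
\]
This is computable continuous with values in $[0,1]$. It equals $u_i^\sharp$ on $N$, and it equals $\tau[i]$ on $F_\tau$ when $|\tau|=l_k$ and $i<l_{k+1}$. Take the mixture model of this digit family.

At each $\theta$ at most one $h_\tau$ is non-zero, so $c_{l_k}(\theta)=b_k^\sharp(\theta)$ for all large $k$. If $\theta\neq\theta'$, then infinitely many $k$ have $b_k(\theta)=1$ and $b_k(\theta')=0$, and the same then holds of $b_k^\sharp$. So $Q_\theta\neq Q_{\theta'}$, and the model is regular.

\emph{Inconsistency}. Let $k,i$ be as in (\ref{eq:slot}). By Proposition~\ref{prop:sharp} there is a string $\tau$ of length $l_k$ with $\tau[j]=u_j^\sharp(\theta_0)=c_j(\theta_0)$ for all active $j\leq l_k$. No label strictly between $l_k$ and $i$ is active. Hence (M1) holds with $F=F_\tau$ and $\kappa=1$. Take $\rho=2I_{A_i}$ and $a=1/2$. Since $c_i=1$ on $F_\tau\cup\{\theta_0\}$, we have (M2) and $q_i(\cdot\mid\theta_0)\geq\rho/2$. Finally,
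\[
\int_N\pi_i\,dp\leq\delta_i+2\int u_i\,dp\leq3\delta_{l_k+1}\leq3\cdot2^{-l_k}p(F_\tau).
\]
So $\rho$ is $(i,6\cdot2^{-l_k})$-misleading. This happens for infinitely many $k$, and so $\theta_0$ is strongly inconsistent by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Regular models are identifiable, and computable models with $Y=\N$ are effectively discrete. In a regular i.i.d.\ model the map $\theta\mapsto Q_\theta$ is a continuous injection, so its restriction to a compact support is a homeomorphism onto the image. Hence Theorem~\ref{thm:doob} shows that the parameters listed in each entry of the table are consistent in all the models concerned. By Theorem~\ref{thm:incon}, every other parameter is strongly inconsistent in one of those models.
\end{proof}

\begin{rmk}
In each counterexample the posterior of a neighborhood of $\theta_0$ is small, with probability bounded away from zero, at infinitely many fixed sample sizes; for the mixture models this is (\ref{eq:inprob}). So Corollary~\ref{cor:main} remains true if consistency is defined by convergence in probability.
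\end{rmk}

\end{document}
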